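\documentclass[prd,preprint,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Frequency response of time-delay interferometry for arbitrary networks of space-based gravitational wave antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sky-averaged responses of time-delay interferometry (TDI) are known in closed form when the laser links being correlated share a spacecraft, as they do in a single triangle. For links in different constellations, only short-arm approximations and numerical integration have been available. We derive the exact averaged response of two links of arbitrary lengths, directions and positions. It is a sum over the four pairs of end points, and the only special function needed is the exponential integral, taken at complex arguments when the links are not coplanar. This gives the auto- and cross-responses of all TDI combinations in any static network, at all frequencies and with no integral left to evaluate. We give explicit formulas for the tensor, vector, breathing and longitudinal modes, for the interference of the two scalar modes and for circular polarization, and a finite reduction for every multipole of an anisotropic background. At high frequencies, the cross-response of two separated constellations in general position is of order $1/f^3$ for all six polarizations, and we find its coefficient. The laws $1/f^2$, $\ln(f)/f^2$ and $1/f$ for a single detector are recovered.
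\end{abstract}
\maketitle

\section{Introduction}

A gravitational wave (GW) has two polarizations in general relativity and as many as six in a general metric theory \cite{Eardley}. The space-based detectors LISA, TianQin and Taiji \cite{missions} will look for these polarizations in the millihertz band. Their arms are unequal, so the laser frequency noise has to be removed by time-delay interferometry (TDI) \cite{TDI}. Their arms are also long, so the response depends on frequency. The sky average of the squared response sets the sensitivity of one detector. The sky average of the product of two responses, called the overlap reduction function, sets the sensitivity of a network to a stochastic background.

A semianalytical formula for the averaged tensor response of a Michelson interferometer was found in \cite{Larson}. Zhang {\it et al.} \cite{Zhang19} treated six families of unequal-arm TDI combinations and all six polarizations, and found their asymptotic behaviors. Each of their formulas contains a double integral that is left for numerical evaluation. Such integrals were carried out for the equal-arm Michelson combination in \cite{Lu,Zhang20}, and for arbitrary equal-arm combinations in \cite{Wang}. Two links of unequal length with a common receiver were treated for all polarizations in \cite{HuPTA}, in the setting of pulsar timing, and the tensor response of unequal-arm TDI was recently given in \cite{Zhang26}. Zhou and Li obtained anisotropic and polarized responses for pulsar timing \cite{ZhouPTA} and anisotropic responses for an equilateral constellation \cite{ZhouTDI}.

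In all of these closed forms the two links have an end point in common. This excludes the cross-correlation of separated detectors, and also the opposite arms of tetrahedral and octahedral constellations \cite{3D}. For separated detectors, closed forms are known in the short-arm limit \cite{Flanagan,Nishizawa,Seto}. Hu {\it et al.} \cite{HuNet} reduced the response of a network to an integral for two separated links, their Eq.~(3.14). They stated that it cannot in general be calculated analytically, and expanded it to second order in the arm lengths.

The purpose of this paper is to evaluate that integral exactly, for any two links and any polarization or multipole. The form of the answer was suggested by antenna theory. Richmond and Geary \cite{Richmond} expressed the mutual impedance of two skew sinusoidal dipoles through exponential integrals of complex argument, and our integral with unit angular weight is of the same type. We do not use their formulas. Our derivation rests on a partial fraction identity on the sphere, which treats all angular weights at once. As in the papers above, we hold the spacecraft fixed during the light travel times, and we take GWs to propagate at the speed of light.

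Section~\ref{sec2} reduces the averaged responses to an integral for two links. In Sec.~\ref{sec3} we evaluate this integral and give the formulas for each polarization. The asymptotic behaviors are derived in Sec.~\ref{sec4}, and Sec.~\ref{sec5} gives the conclusions. Appendixes~\ref{appa} and \ref{appb} contain the partial fractions and a form of the result suited to large separations.

\section{Antenna response functions}
\label{sec2}

\subsection{Polarization tensors}

Let the GW propagate along $\hat\Omega=\hat\theta\times\hat\phi$, where $\hat\theta$ and $\hat\phi$ are orthonormal. We normalize the polarization tensors as in \cite{Zhang19},
\begin{equation}
\begin{aligned}
e^+&=\hat\theta\hat\theta-\hat\phi\hat\phi, &
e^x&=\hat\theta\hat\Omega+\hat\Omega\hat\theta, &
e^b&=\hat\theta\hat\theta+\hat\phi\hat\phi,\\
e^\times&=\hat\theta\hat\phi+\hat\phi\hat\theta, &
e^y&=\hat\phi\hat\Omega+\hat\Omega\hat\phi, &
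e^l&=\hat\Omega\hat\Omega .
\end{aligned}
\end{equation}
For a link $a$ along the unit vector $\hat n_a$, put $\xi^A_a=\hat n_a^i\hat n_a^je^A_{ij}$ and $\mu_a=\hat n_a\cdot\hat\Omega$. For two links, labeled 1 and 2, put
\begin{equation}
c=\hat n_1\cdot\hat n_2,\qquad \vec\nu=\hat n_1\times\hat n_2,\qquad z=\vec\nu\cdot\hat\Omega .
\end{equation}
With $\lambda_a=\hat n_a\cdot(\hat\theta+i\hat\phi)$, we have $\xi_a^++i\xi_a^\times=\lambda_a^2$, $\xi_a^x+i\xi_a^y=2\mu_a\lambda_a$, $|\lambda_a|^2=1-\mu_a^2$ and $\lambda_1^*\lambda_2=c-\mu_1\mu_2+iz$. The modulus of the last relation gives
\begin{equation}
\label{gram}
z^2=1-c^2-\mu_1^2-\mu_2^2+2c\mu_1\mu_2 .
\end{equation}
The products that enter the averaged responses are therefore
\begin{equation}
\label{weights}
\begin{aligned}
W_T&=\xi_1^+\xi_2^++\xi_1^\times\xi_2^\times=(1-\mu_1^2)(1-\mu_2^2)-2z^2,\\
W_V&=\xi_1^x\xi_2^x+\xi_1^y\xi_2^y=4\mu_1\mu_2(c-\mu_1\mu_2),\\
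W_b&=\xi_1^b\xi_2^b=(1-\mu_1^2)(1-\mu_2^2),\\
W_l&=\xi_1^l\xi_2^l=\mu_1^2\mu_2^2,\\
W_{bl}&=\xi_1^b\xi_2^l=(1-\mu_1^2)\mu_2^2,\\
W_{\tilde T}&=\xi_1^+\xi_2^\times-\xi_1^\times\xi_2^+=2z(c-\mu_1\mu_2),\\
W_{\tilde V}&=\xi_1^x\xi_2^y-\xi_1^y\xi_2^x=4\mu_1\mu_2z .
\end{aligned}
\end{equation}
None of them depends on the polarization angle. The first four describe the tensor, vector, breathing and longitudinal modes. The weight $W_{bl}$ and its counterpart $W_{lb}=\xi_1^l\xi_2^b$ are needed when the two scalar modes are correlated. The circular polarizations $(e^+\pm ie^\times)/\sqrt2$ have the weights $(W_T\mp iW_{\tilde T})/2$, and likewise for the vector modes.

\subsection{The transfer function for one-way transmission}

We set the speed of light to one. Link $a$ starts at $\vec X_a$ and ends at $\vec X_a+L_a\hat n_a$. Let $\omega=2\pi f$, $u_a=\omega L_a$ and $u=\omega L_e$, where $L_e$ is a reference length. The change $\delta L_a$ of the optical path is the integral of $\hat n_a^i\hat n_a^jh_{ij}/2$ along the light ray \cite{Estabrook}. For $h_{ij}=e^A_{ij}\exp[i\omega(\tau-\hat\Omega\cdot\vec X)]$, the signal received at time $\tau$ is $-\delta L_a/L_e=F_a^Ae^{i\omega\tau}$, where
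\begin{equation}
\label{link}
F_a^A=-\frac{\xi_a^A}{2u}\,e^{-iu_a}\int_0^{u_a}ds\,
\exp\left[is-i\hat\Omega\cdot(\omega\vec X_a+s\hat n_a)\right].
\end{equation}
Doing the integral gives the usual sinc transfer function, in the normalization of \cite{Zhang19}.

\subsection{Response functions}

A TDI combination $I$ has the response $F_I^A=\sum_aC_{Ia}F_a^A$, where the $C_{Ia}$ are polynomials in the delay factors $e^{-iu_b}$. Let $\langle\cdots\rangle=\int(\cdots)\,d^2\hat\Omega/4\pi$. For two combinations $I$ and $I'$, of the same detector or of different detectors, the averaged tensor response is $R^T_{II'}=\langle F_I^+F_{I'}^{+*}+F_I^\times F_{I'}^{\times*}\rangle$. The responses for the other weights in Eq.~\eqref{weights} are defined in the same way. For $I=I'$, the functions studied in \cite{Zhang19} are $R^+=R^\times=R^T/2$, $R^x=R^y=R^V/2$, $R^b$ and $R^l$.

By Eq.~\eqref{link}, each response has the form
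\begin{equation}
\label{assemble}
R_{II'}=\frac1{4u^2}\sum_{a,b}C_{Ia}C_{I'b}^*\,e^{-i(u_a-u_b)}J_{ab}[W].
\end{equation}
Calling the two links 1 and 2 and dropping the subscripts on $J$, we have
\begin{gather}
\label{Jdef}
J[W]=\int_0^{u_1}ds\int_0^{u_2}dt\;e^{i(s-t)}
\left\langle W(\hat\Omega)\,e^{-i\hat\Omega\cdot\vec r(s,t)}\right\rangle,\\
\vec r(s,t)=\omega(\vec X_1-\vec X_2)+s\hat n_1-t\hat n_2 .
\end{gather}
We allow $W$ to be any polynomial in the components of $\hat\Omega$. This includes the weights \eqref{weights} and their products with any spherical harmonic $Y_{\ell m}$. More generally, it includes every background whose strain covariance $H_{ijkl}(\hat\Omega)$ has finitely many multipoles, since then $W=\hat n_1^i\hat n_1^j\hat n_2^k\hat n_2^lH_{ijkl}$.

\section{Analytical formulas of averaged response functions}
\label{sec3}

We write $r=|\vec r\,|$ and $j_\ell=j_\ell(r)$ for the spherical Bessel functions. The only nonelementary function needed is the entire function
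\begin{equation}
E(w)=\int_0^w\frac{e^{iv}-1}{v}\,dv={\rm Ci}(w)-\gamma_E-\ln w+i\,{\rm Si}(w),
\end{equation}
where $\gamma_E$ is Euler's constant. Scalar products of complex vectors are taken without conjugation. For a real or complex vector $\vec N$ with $\vec N\cdot\vec N=1$, we put $\alpha=\vec N\cdot\vec r$ and define
\begin{equation}
\label{psi}
\Psi_N=\frac{e^{-i\alpha}}2\left[E(\alpha+r)+E(\alpha-r)\right],\qquad
\chi_N=\frac{\cos r-i\alpha j_0-e^{-i\alpha}}{r^2-\alpha^2}.
\end{equation}
We use four such vectors, and label $\alpha$, $\Psi$ and $\chi$ by $1,2,+,-$ accordingly:
\begin{equation}
\label{poles}
\vec N_1=\hat n_1,\qquad \vec N_2=\hat n_2,\qquad
\vec N_\pm=\frac{\hat n_1+\hat n_2\pm i\vec\nu}{1+c}.
\end{equation}
Since $\vec\nu\cdot\vec\nu=1-c^2$, the last two satisfy $\vec N_\pm\cdot\vec N_\pm=\vec N_\pm\cdot\hat n_1=\vec N_\pm\cdot\hat n_2=1$.

For a polynomial $Q(\hat\Omega)$ and a function $\Phi(\vec r\,)$, we write $Q\circ\Phi=Q(i\nabla)\Phi$. The sum over the four pairs of end points is
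\begin{equation}
\label{corner}
\mathcal S[\Phi]=e^{i(u_1-u_2)}\Phi(\vec r(u_1,u_2))-e^{iu_1}\Phi(\vec r(u_1,0))
-e^{-iu_2}\Phi(\vec r(0,u_2))+\Phi(\vec r(0,0)).
\end{equation}

Our main result is that, for any two links with $|c|<1$, any frequency and any polynomial weight,
\begin{equation}
\label{main}
\boxed{\;J[W]=\mathcal S[W\circ\Phi_0],\qquad
\Phi_0=\frac{\Psi_1+\Psi_2-\Psi_+-\Psi_-}{1-c}.\;}
\end{equation}
We first prove Eq.~\eqref{main}. We then carry out the differentiations and treat $c=\pm1$.

\subsection{Two arbitrary links}

Let $p_N=1-\vec N\cdot\hat\Omega$. Since $\langle e^{-i\hat\Omega\cdot\vec r}\rangle=j_0$, the sky average in Eq.~\eqref{Jdef} equals $W\circ j_0$. For any smooth $\Phi$, the chain rule gives
\begin{equation}
\partial_s\partial_t\left[e^{i(s-t)}\Phi(\vec r(s,t))\right]
=e^{i(s-t)}(i+\hat n_1\cdot\nabla)(-i-\hat n_2\cdot\nabla)\Phi
=e^{i(s-t)}\,p_1p_2\circ\Phi .
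\end{equation}
Integrating over $s$ and $t$, we find
\begin{equation}
\label{potential}
J[W]=\mathcal S[\Phi]\qquad\text{whenever}\qquad p_1p_2\circ\Phi=W\circ j_0 .
\end{equation}
We call such a $\Phi$ a potential for $W$. To construct one, we first invert a single factor $p_N$ and then split the product $p_1p_2$.

The function $\Psi_N$ is even in $r$, so it is entire in $\alpha$ and $r^2$, and hence in $\vec r$. Treat $\alpha$ and $r$ as independent and let $D=r^{-1}\partial_r$. Direct differentiation gives
\begin{equation}
\begin{aligned}
D\Psi_N&=\frac1{2r}\left[\frac{e^{ir}-e^{-i\alpha}}{r+\alpha}+\frac{e^{-ir}-e^{-i\alpha}}{r-\alpha}\right]=\chi_N,\\
(\partial_\alpha+i)\Psi_N&=\frac12\left[\frac{e^{ir}-e^{-i\alpha}}{r+\alpha}-\frac{e^{-ir}-e^{-i\alpha}}{r-\alpha}\right]=ij_0-\alpha\chi_N .
\end{aligned}
\end{equation}
In particular $\chi_N$ is also entire, and its singularity at $r^2=\alpha^2$ is removable. Since $\nabla=\vec N\partial_\alpha+\vec rD$ on functions of $\alpha$ and $r$,
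\begin{equation}
\label{grad}
\nabla\Psi_N=-i\vec N(\Psi_N-j_0)+(\vec r-\alpha\vec N)\chi_N .
\end{equation}
Contracting with $\vec N$, and with any vector $\vec e$ such that $\vec e\cdot\vec N=0$, we get
\begin{equation}
\label{single}
p_N\circ\Psi_N=j_0,\qquad (\vec e\cdot\hat\Omega)\circ\Psi_N=i(\vec e\cdot\vec r\,)\chi_N .
\end{equation}
The divergence of the first term in Eq.~\eqref{grad} is $j_0-\Psi_N-i\alpha j_1/r$. The divergence of the second is
\begin{equation}
2\chi_N+(r^2-\alpha^2)D\chi_N=D\left[(r^2-\alpha^2)\chi_N\right]=-j_0+i\alpha j_1/r .
\end{equation}
Hence $\nabla^2\Psi_N=-\Psi_N$, as for $j_0$. Two polynomials that agree on the unit sphere differ by a multiple of $\hat\Omega\cdot\hat\Omega-1$. They therefore act in the same way on $\Psi_N$ and on $j_0$, and we may use any identity that holds on the sphere.

Now we split the product. From Eq.~\eqref{poles},
\begin{equation}
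(1+c)p_\pm=1+c-\mu_1-\mu_2\mp iz .
\end{equation}
By Eq.~\eqref{gram}, $(1+c-\mu_1-\mu_2)^2+z^2=2(1+c)(1-\mu_1)(1-\mu_2)$. Thus $p_1p_2$ has a second factorization on the sphere,
\begin{equation}
\label{factor}
p_1p_2=\frac{1+c}2\,p_+p_- .
\end{equation}
Dividing $p_-\pm p_+$ by $p_+p_-$, we obtain the partial fractions
\begin{equation}
\label{pf}
\frac{1-c}{p_1p_2}=\frac1{p_1}+\frac1{p_2}-\frac1{p_+}-\frac1{p_-},\qquad
\frac{iz}{p_1p_2}=\frac1{p_+}-\frac1{p_-}.
\end{equation}

For each of the four vectors we have $p_1p_2=q_Np_N$ on the sphere, where $q_1=p_2$, $q_2=p_1$ and $q_\pm=(1+c)p_\mp/2$. Equation~\eqref{single} then gives $p_1p_2\circ\Psi_N=q_N\circ j_0$. This proves the following rule for polynomials $Q_0$ and $Q_N$:
\begin{equation}
\label{rule}
\frac W{p_1p_2}=Q_0+\sum_N\frac{Q_N}{p_N}
\quad\Longrightarrow\quad
Q_0\circ j_0+\sum_NQ_N\circ\Psi_N\ \text{ is a potential for }W .
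\end{equation}
Indeed, applying $p_1p_2$ to this function gives $(p_1p_2Q_0+\sum_Nq_NQ_N)\circ j_0=W\circ j_0$. Only polynomial identities are used, so no singular function is integrated over the sky.

By Eqs.~\eqref{pf} and \eqref{rule}, $\Phi_0$ is a potential for $W=1$. Differential operators with constant coefficients commute, so $W\circ\Phi_0$ is a potential for $W$. This proves Eq.~\eqref{main}.

\subsection{Tensor, vector, breathing and longitudinal modes}

For the weights \eqref{weights} it is shorter to apply the rule \eqref{rule} directly. Define the elementary functions
\begin{equation}
\label{blocks}
\begin{gathered}
B=j_0+\left[c-i(\alpha_1+\alpha_2)\right]\frac{j_1}r-\alpha_1\alpha_2\frac{j_2}{r^2},\qquad
M=(\vec\nu\cdot\vec r\,)\left(\chi_1+\chi_2+\frac{j_1}r\right),\\
K_1=i(\alpha_2-c\alpha_1)\chi_1,\qquad K_2=i(\alpha_1-c\alpha_2)\chi_2 .
\end{gathered}
\end{equation}
The partial fractions in Appendix~\ref{appa} give $J_A\equiv J[W_A]=\mathcal S[\Phi_A]$, where
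\begin{align}
\Phi_T&=B-2(K_1+K_2)-2(1-c)(\Psi_++\Psi_-),\label{phiT}\\
\Phi_V&=4\left(\Psi_++\Psi_-+K_1+K_2-B-cj_0\right),\\
\Phi_b&=B,\\
\Phi_l&=\Phi_0-(1+c)(\Psi_1+\Psi_2)-K_1-K_2+B+2cj_0,\label{phil}\\
\Phi_{bl}&=(1+c)\Psi_2+K_2-B-cj_0,\\
\Phi_{\tilde T}&=2i\left[M+(1-c)(\Psi_+-\Psi_-)\right],\\
\Phi_{\tilde V}&=-4i\left(M+\Psi_+-\Psi_-\right).\label{phiVt}
\end{align}
The potential $\Phi_{lb}$ is $\Phi_{bl}$ with $\Psi_2,K_2$ replaced by $\Psi_1,K_1$. Together with Eqs.~\eqref{assemble} and \eqref{corner}, these formulas give the isotropic response of any pair of TDI combinations from the spacecraft positions and the coefficients $C_{Ia}$.

The two complex vectors correspond to the two helicities. For the polarization $(e^+\pm ie^\times)/\sqrt2$ the potential is
\begin{equation}
\tfrac12(\Phi_T\mp i\Phi_{\tilde T})=\tfrac12B-K_1-K_2\pm M-2(1-c)\Psi_\mp ,
\end{equation}
which contains only one of the four functions $\Psi_N$. If the links are coplanar, then $\vec\nu\cdot\vec r=0$, all arguments of $E$ are real, $\Psi_+=\Psi_-$ and $M=0$. We recover the known fact that a planar detector cannot measure the circular polarization of an isotropic background \cite{Seto}.

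\subsection{Parallel and antiparallel links}
\label{parallel}

For $c=-1$ we have $p_1+p_2=2$ and $z=0$, so Eq.~\eqref{pf} holds with the terms $1/p_\pm$ omitted. Equations~\eqref{main} and \eqref{phiT}--\eqref{phiVt} therefore hold with $\Psi_\pm=0$.

For $c=1$ all four vectors coincide with $\hat n_1$. The same equations hold once $\Phi_0$ is replaced by
\begin{equation}
\label{phipar}
\Phi_0=g\Psi_1+\frac12\left[(i\alpha_1-1)\cos r+r\sin r\right],\qquad
g=i\alpha_1-\frac{r^2-\alpha_1^2}2 .
\end{equation}
To see this, apply $1-i\hat n_1\cdot\nabla$ and use $\hat n_1\cdot\nabla g=i$ and $\hat n_1\cdot\nabla r=\alpha_1/r$. The first term gives $gj_0+\Psi_1$ and the second gives $-gj_0$. Hence $p_1\circ\Phi_0=\Psi_1$ and $p_1^2\circ\Phi_0=j_0$, as required. Every pair of links is now covered.

\subsection{Anisotropic backgrounds}

For a general weight, $W\circ\Psi_N$ is evaluated as follows. Choose two null vectors $\vec\epsilon$ and $\vec\epsilon\,'$ orthogonal to $\vec N$, with $\vec\epsilon\cdot\vec\epsilon\,'=2$. For real $\vec N$ these are $\hat e_1\pm i\hat e_2$, where $\hat e_1,\hat e_2$ is a transverse orthonormal basis. For $\vec N_\pm$ we can take
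\begin{equation}
\label{null}
\vec\epsilon=\hat n_1-\vec N_\pm,\qquad \vec\epsilon\,'=\frac{2(\hat n_2-\vec N_\pm)}{c-1}.
\end{equation}
Write $W$ as a polynomial in $p_N$, $w=\vec\epsilon\cdot\hat\Omega$ and $w'=\vec\epsilon\,'\cdot\hat\Omega$. On the sphere $ww'=p_N(2-p_N)$, so every monomial containing $p_N$ or $ww'$ is a multiple of $p_N$. Collecting terms gives the finite expansion
\begin{equation}
W=W(\vec N)+\sum_{k\ge1}\left(a_kw^k+a_k'w'^k\right)+p_N\sum_{\ell,m}b_{\ell m}Y_{\ell m}(\hat\Omega).
\end{equation}
The operator $\vec\epsilon\cdot\nabla$ annihilates $\alpha$ and $\vec\epsilon\cdot\vec r$, so $w^k\circ\Psi_N=(i\vec\epsilon\cdot\vec r\,)^kD^k\Psi_N$, and similarly for $w'$. With Eq.~\eqref{single} and the plane wave expansion, we get
\begin{equation}
\label{multi}
W\circ\Psi_N=W(\vec N)\Psi_N
+\sum_{k\ge1}i^k\left[a_k(\vec\epsilon\cdot\vec r\,)^k+a_k'(\vec\epsilon\,'\cdot\vec r\,)^k\right]\chi_N^{(k)}
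+\sum_{\ell,m}(-i)^\ell b_{\ell m}\,j_\ell\,Y_{\ell m}(\hat r),
\end{equation}
where $\hat r=\vec r/r$ and $\chi_N^{(k)}=D^k\Psi_N$. The functions $\chi_N^{(k)}$ are entire and elementary. We have $\chi_N^{(1)}=\chi_N$, and applying $D^k$ to $(r^2-\alpha^2)\chi_N$ gives
\begin{equation}
(r^2-\alpha^2)\chi_N^{(k+1)}=-2k\chi_N^{(k)}
+(-1)^k\left(\frac{j_{k-1}}{r^{k-1}}-i\alpha\frac{j_k}{r^k}\right),\qquad k\ge1 .
\end{equation}
For $c=1$, the Leibniz rule reduces the derivatives of Eq.~\eqref{phipar} to the same expressions.

Thus no new special function appears at any multipole order, and for $|c|<1$ the coefficient of $\Psi_N$ is fixed by the value of the weight at $\vec N$. For example, $W_T$ vanishes at $\hat n_1$ and $\hat n_2$ and equals $2(1-c)^2$ at $\vec N_\pm$. Up to elementary terms, the potential for $W_TY_{\ell m}$ is therefore
\begin{equation}
-2(1-c)\left[Y_{\ell m}(\vec N_+)\Psi_++Y_{\ell m}(\vec N_-)\Psi_-\right],
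\end{equation}
where $Y_{\ell m}$ is evaluated as a polynomial in the components of its argument.

\subsection{The unequal-arm triangle}

In a triangle all links are coplanar. Equations~\eqref{assemble} and \eqref{phiT}--\eqref{phil} then express every TDI response considered in \cite{Zhang19} through sine and cosine integrals of real argument. Two cases allow a direct comparison with earlier work.

For a link paired with itself, $J_A=2\Phi_A(0)-2\,{\rm Re}[e^{iu_1}\Phi_A(u_1\hat n_1)]$. At $\vec r=u_1\hat n_1$ we have $e^{iu_1}\Psi_1=E(2u_1)/2$ and ${\rm Re}(e^{iu_1}B)=2/u_1^2-\sin(2u_1)/u_1^3$. With ${\rm Cin}(w)=\gamma_E+\ln w-{\rm Ci}(w)$, we find
\begin{equation}
\label{auto}
\begin{aligned}
J_T&=J_b=\frac83-\frac4{u_1^2}+\frac{2\sin2u_1}{u_1^3},\\
J_V&=8\,{\rm Cin}(2u_1)-\frac{56}3+\frac{16}{u_1^2}+\left(\frac4{u_1}-\frac8{u_1^3}\right)\sin2u_1,\\
J_l&=u_1{\rm Si}(2u_1)-4\,{\rm Cin}(2u_1)+\frac{37}6+\frac{\cos2u_1}2-\frac4{u_1^2}
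+\left(\frac2{u_1^3}-\frac2{u_1}\right)\sin2u_1 .
\end{aligned}
\end{equation}
Up to normalization, these are the single-link terms of \cite{Zhang19,HuPTA}.

For two links leaving the same spacecraft, $\alpha_\pm=s-t$. If $L_3$ is the third side of the triangle, then
\begin{equation}
\mathcal S[\Psi_++\Psi_-]=E(u_1-u_2+u_3)+E(u_1-u_2-u_3)-E(2u_1)-E(-2u_2).
\end{equation}
This reproduces the sine and cosine integrals in Eq.~(2.28) of \cite{Zhang26}, after the complex conjugation that turns a common emitter into a common receiver. At high frequencies it tends to $-\ln[(1-c)/2]$, and the only elementary term that survives is $B(0)=1+c/3$. Hence
\begin{equation}
J_T\to1+\frac c3+2(1-c)\ln\frac{1-c}2 ,
\end{equation}
which is the Hellings--Downs curve \cite{HD}.

\subsection{Opposite arms of a tetrahedron}

The simplest example with complex arguments is a pair of opposite edges of a regular tetrahedron of side $L_e$. Take $\hat n_1=(1,0,0)$, $\hat n_2=(0,1,0)$ and $\vec r=(s',-t',\delta)$, where $s'=s-u/2$, $t'=t-u/2$ and $\delta=u/\sqrt2$. Then $c=0$, $\alpha_\pm=s-t\pm i\delta$, and $r=u$ for all four pairs of end points. Using $E(-w^*)=E(w)^*$, we get
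\begin{equation}
\Sigma_\pm\equiv\mathcal S[\Psi_\pm]=e^{\pm\delta}\,{\rm Re}\left[2E(u\pm i\delta)-E(2u\pm i\delta)-E(\pm i\delta)\right].
\end{equation}
The elementary sums are
\begin{equation}
\begin{aligned}
\mathcal S[B]&=2(1-\cos u)j_0(u)-2j_1(u)\sin u+\tfrac12(1+\cos u)j_2(u),\\
\mathcal S[K_1+K_2]&=-\tfrac43(1-\cos u)j_0(u),\\
\mathcal S[M]&=\delta(1-\cos u)\left[\frac{2j_1(u)}u-\frac{8(1-\cos u)}{3u^2}\right].
\end{aligned}
\end{equation}
The exact responses to the intensity and the circular polarization are
\begin{equation}
J_T=\mathcal S[B]-2\mathcal S[K_1+K_2]-2(\Sigma_++\Sigma_-),\qquad
J_{\tilde T}=2i\left(\mathcal S[M]+\Sigma_+-\Sigma_-\right).
\end{equation}

The second formula provides a sensitive check. Its two parts have the expansions
\begin{equation}
\begin{aligned}
\mathcal S[M]&=\delta\left(-\frac{u^2}3+\frac{u^4}{20}-\frac{52u^6}{15120}+\cdots\right),\\
\Sigma_+-\Sigma_-&=\delta\left(\frac{u^2}3-\frac{u^4}{20}+\frac{53u^6}{15120}+\cdots\right),
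\end{aligned}
\end{equation}
so $J_{\tilde T}=i\delta u^6/7560+O(u^9)$. On the other hand, here $W_{\tilde T}=-2\Omega_x\Omega_y\Omega_z$, and the sky average in Eq.~\eqref{Jdef} is $2i\delta s't'j_3/r^3$. Since $j_3/r^3\to1/105$, direct integration gives the leading term $(2i\delta/105)(u^3/12)^2=i\delta u^6/7560$, in agreement.

\section{Asymptotic behaviors}
\label{sec4}

\subsection{Low frequencies}

For $u_1,u_2\ll1$ at a fixed value of $\vec r$, Eq.~\eqref{Jdef} gives $J\simeq u_1u_2\,W\circ j_0$. This is the short-arm result of \cite{Flanagan,Nishizawa,Seto}. If $r$ is also small, then $J=u_1u_2\langle W\rangle+O(\omega^3)$, where
\begin{equation}
\langle W_T\rangle=\langle W_V\rangle=\frac{4(3c^2-1)}{15},\qquad
\langle W_b\rangle=\frac{6+2c^2}{15},\qquad
\langle W_l\rangle=\frac{1+2c^2}{15}.
\end{equation}
For the tetrahedron, $\mathcal S[B]\simeq2u^2/5$, $\mathcal S[K_1+K_2]\simeq-2u^2/3$ and $\Sigma_\pm\simeq u^2/2$. These give $J_T\simeq-4u^2/15$, as required for $c=0$.

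\subsection{High frequencies for separated detectors}

Suppose that neither link meets the straight line containing the other. This is true of every noncoplanar pair. Then, as $\omega\to\infty$ at fixed geometry,
\begin{equation}
\label{high}
J[W]=\mathcal S[\Phi_\infty]+O(\omega^{-2}),\qquad
\Phi_\infty=\sum_{\eta=\pm1}\frac{\eta\,e^{i\eta r}}{2ir}\,
\frac{W(-\eta\hat r)}{(1+\eta\,\hat n_1\cdot\hat r)(1+\eta\,\hat n_2\cdot\hat r)} .
\end{equation}

To prove this, differentiate $j_0=\sum_\eta\eta e^{i\eta r}/(2ir)$ to obtain the finite sum
\begin{equation}
W\circ j_0=\sum_\eta\frac{\eta\,e^{i\eta r}}{2ir}\sum_{k\ge0}\frac{A_{k\eta}(\hat r)}{r^k},\qquad
A_{0\eta}(\hat r)=W(-\eta\hat r),
\end{equation}
with polynomials $A_{k\eta}$. Put $s=\omega\bar s$ and $t=\omega\bar t$. By assumption $\vec r$ never vanishes. Each term of Eq.~\eqref{Jdef} is thus $\omega^{1-k}$ times an integral $\iint h\,e^{i\omega\varphi}d\bar s\,d\bar t$ over a fixed rectangle, where $h$ and $\varphi=\bar s-\bar t+\eta r/\omega$ are smooth and independent of $\omega$. The derivatives of the phase are
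\begin{equation}
\varphi_{\bar s}=1+\eta\,\hat n_1\cdot\hat r,\qquad
\varphi_{\bar t}=-(1+\eta\,\hat n_2\cdot\hat r).
\end{equation}
Neither vanishes, because by assumption $\vec r$ is never parallel to either link. We integrate by parts three times in $\bar s$, and then integrate the boundary terms by parts twice in $\bar t$. Up to $O(\omega^{-3})$, the integral equals the alternating sum of $-h\,e^{i\omega\varphi}/(\omega^2\varphi_{\bar s}\varphi_{\bar t})$ over the corners. The terms with $k=0$ give $\mathcal S[\Phi_\infty]$, and those with $k\ge1$ are $O(\omega^{-2})$.

The coefficients $C_{Ia}$ are bounded. If every link of one detector satisfies the above assumption with every link of the other, Eqs.~\eqref{assemble} and \eqref{high} give
\begin{equation}
R_{II'}=O(f^{-3})
\end{equation}
for all polarizations and every fixed multipole, with an explicit oscillating leading term.

\subsection{High frequencies for a single detector}

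Consider any constellation in which different links have different directions $\hat n_a$. Doing the $s$ and $t$ integrals in Eq.~\eqref{Jdef} first, we find
\begin{equation}
|J[W]|\le\left\langle|W|\min(u_1,2/p_1)\min(u_2,2/p_2)\right\rangle .
\end{equation}
Since $|\lambda_a|^2\le2p_a$, we have $|W_T|,|W_b|\le4p_1p_2$ and $|W_V|\le8\sqrt{p_1p_2}$, while $|W_l|\le1$. For $\hat n_1\ne\hat n_2$, the functions $p_1$ and $p_2$ vanish at different points of the sky. Hence $J_T$, $J_b$ and $J_V$ are bounded and $J_l=O(\ln u)$. Adding the diagonal terms \eqref{auto}, we obtain $u^2R^T_{II}=O(1)$, $u^2R^b_{II}=O(1)$ and
\begin{equation}
\label{highauto}
u^2R^V_{II}=2\ln u\sum_a|C_{Ia}|^2+O(1),\qquad
u^2R^l_{II}=\frac\pi8\sum_a|C_{Ia}|^2u_a+O(\ln u).
\end{equation}
These are the laws found in \cite{Zhang19}, now for any combination in any such constellation. For the Michelson combination $X$ on arms $L_2$ and $L_3$, the two links on each arm have $|C|^2=4\sin^2u_3$ and $4\sin^2u_2$, respectively. The leading longitudinal term is then $\pi(u_2\sin^2u_3+u_3\sin^2u_2)$, which agrees with \cite{Zhang19}.

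The leading terms in Eq.~\eqref{highauto} come from pairing each link with itself. This explains why the high-frequency enhancement of the vector and longitudinal modes is absent from the cross-response \eqref{high}.

\section{Summary and conclusions}
\label{sec5}

We have evaluated the sky-averaged product of two one-way responses for arbitrary link lengths, directions and positions. The main step is the factorization \eqref{factor}, which splits the product of the two link denominators into four simple fractions. Two of them belong to the link directions. The other two belong to complex directions, one for each helicity. Each fraction contributes the same function $\Psi_N$, evaluated at the separations of the spacecraft.

Equations~\eqref{phiT}--\eqref{phiVt} give the isotropic responses for all six polarizations, including scalar interference and circular polarization. Equations~\eqref{main} and \eqref{multi} give every multipole. The single triangle is a special case, and the formulas apply equally to the LISA--Taiji and LISA--TianQin networks and to nonplanar constellations, without a short-arm approximation. At high frequencies, the cross-response of separated detectors in general position is of order $1/f^3$ for every polarization.

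The results are exact for a static configuration. Orbital motion can be followed by evaluating them at successive epochs. Corrections from motion during the light travel time, and GWs whose speed differs from that of light, are not included.

\appendix

\section{Partial fractions for the polarization weights}
\label{appa}

On the sphere, define
\begin{equation}
\begin{gathered}
\beta=(1+\mu_1)(1+\mu_2),\qquad
\kappa_1=\frac{\mu_2-c\mu_1}{p_1},\qquad
\kappa_2=\frac{\mu_1-c\mu_2}{p_2},\\
\sigma_+=\frac{p_1+p_2-1+c}{p_1p_2},\qquad
\sigma_-=\frac{iz}{p_1p_2},\qquad
\rho=z\left(\frac1{p_1}+\frac1{p_2}-1\right).
\end{gathered}
\end{equation}
By Eq.~\eqref{pf}, $\sigma_\pm=1/p_+\pm1/p_-$ for $c\neq-1$, while $\sigma_\pm=0$ for $c=-1$. The vectors $\hat n_2-c\hat n_1$ and $\vec\nu$ are orthogonal to $\hat n_1$, and similarly with 1 and 2 exchanged. We also have
\begin{equation}
\Omega_i\circ j_0=-ij_1\hat r_i,\qquad
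\Omega_i\Omega_k\circ j_0=\delta_{ik}\frac{j_1}r-j_2\hat r_i\hat r_k .
\end{equation}
With Eq.~\eqref{single}, the rule \eqref{rule} therefore makes the substitutions
\begin{equation}
\label{dict}
\begin{gathered}
1\to j_0,\qquad \beta\to B,\qquad \kappa_a\to K_a,\qquad \rho\to iM,\\
\frac1{p_a}\to\Psi_a,\qquad \sigma_\pm\to\Psi_+\pm\Psi_-,\qquad \frac1{p_1p_2}\to\Phi_0 .
\end{gathered}
\end{equation}
It remains to express $W_A/(p_1p_2)$ through these quantities. The identities below hold for all $-1\le c\le1$.

For the breathing mode, $W_b/(p_1p_2)=\beta$. For the tensor mode, Eq.~\eqref{gram} can be written as
\begin{equation}
z^2=(1-c)(p_1+p_2-1+c)+p_2(\mu_2-c)+p_1(\mu_1-c)+2cp_1p_2 .
\end{equation}
Since $(\mu_2-c)/p_1=\kappa_1-c$ and $(\mu_1-c)/p_2=\kappa_2-c$, it follows that
\begin{equation}
\label{pfT}
\frac{W_T}{p_1p_2}=\beta-2(\kappa_1+\kappa_2)-2(1-c)\sigma_+ .
\end{equation}

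For the vector mode and the circular polarizations, we use
\begin{equation}
\mu_1\mu_2=1-p_1-p_2+p_1p_2,\qquad
\frac{c-\mu_1\mu_2}{p_1p_2}=\sigma_+-1,\qquad
\frac{c-\mu_1\mu_2}{p_1}=\mu_2+c-\kappa_1 ,
\end{equation}
and the last relation with 1 and 2 exchanged. They give
\begin{align}
\frac{W_V}{4p_1p_2}&=(\sigma_+-1)-(\mu_1+c-\kappa_2)-(\mu_2+c-\kappa_1)+c-\mu_1\mu_2\nonumber\\
&=\sigma_++\kappa_1+\kappa_2-\beta-c,\\
\frac{W_{\tilde T}}{p_1p_2}&=2z(\sigma_+-1)=2\rho+2i(1-c)\sigma_-,\\
\frac{W_{\tilde V}}{p_1p_2}&=\frac{4z}{p_1p_2}-4\rho=-4i\sigma_--4\rho .
\end{align}

For the remaining scalar weights, we use $\mu_a^2/p_a=1/p_a-(1+\mu_a)$ and $(1+\mu_2)/p_1=(1+c)/p_1+\kappa_1-c$, again together with the exchanged relation. They give
\begin{align}
\frac{W_l}{p_1p_2}&=\frac1{p_1p_2}-(1+c)\left(\frac1{p_1}+\frac1{p_2}\right)-\kappa_1-\kappa_2+\beta+2c,\\
\frac{W_{bl}}{p_1p_2}&=\frac{1+c}{p_2}+\kappa_2-\beta-c .\label{pfbl}
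\end{align}
Making the substitutions \eqref{dict} in these identities yields Eqs.~\eqref{phiT}--\eqref{phiVt}.

\section{Large separations}
\label{appb}

For $|c|<1$, the imaginary part of $\alpha_\pm$ is $\pm\delta$, where $\delta=\vec\nu\cdot\vec r/(1+c)$ is independent of $s$ and $t$. Its modulus is $\omega d\sqrt{(1-c)/(1+c)}$, with $d$ the distance between the two straight lines. One of the functions $\Psi_\pm$ thus contains terms of size $e^{|\delta|}$. We show that these cancel exactly in the sum \eqref{corner}.

Let $\delta\ne0$, and let $\vec N$ be the one of $\vec N_\pm$ for which ${\rm Im}\,\alpha>0$. For ${\rm Im}\,w>0$ we have $E(w)=-\gamma_E-\ln(-iw)-E_1(-iw)$, with the principal branches of the logarithm and of the exponential integral $E_1$. The factor $e^{i(s-t)}e^{-i\alpha}$ is independent of $s$ and $t$, because $\vec N\cdot\hat n_1=\vec N\cdot\hat n_2=1$. In the null basis \eqref{null},
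\begin{equation}
r^2-\alpha^2=(\vec\epsilon\cdot\vec r\,)(\vec\epsilon\,'\cdot\vec r\,).
\end{equation}
The first factor is independent of $s$ and the second is independent of $t$. The sum $\ln[-i(\alpha+r)]+\ln[-i(\alpha-r)]$ is a smooth logarithm of this product, so its mixed derivative vanishes. It therefore drops out of Eq.~\eqref{corner}, as does the constant $\gamma_E$. We conclude that
\begin{equation}
\mathcal S[\Psi_N]=-\frac12\,\mathcal S\left[e^{ir}G(-i\alpha-ir)+e^{-ir}G(-i\alpha+ir)\right],
\end{equation}
where
\begin{equation}
G(w)=e^wE_1(w)=\int_0^\infty\frac{e^{-v}\,dv}{w+v}
\end{equation}
satisfies $|G(w)|\le1/|w|$ for ${\rm Re}\,w>0$.

For the other vector, $w=\alpha\pm r$ has negative imaginary part, and
\begin{equation}
e^{-i\alpha}E(w)=e^{\pm ir}\int_0^1\frac{e^{-i(1-v)w}-e^{-iw}}v\,dv .
\end{equation}
The integrand is bounded by $\min(|w|,2/v)$, so this term grows at most logarithmically. No exponentially large term remains.

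\end{document}
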